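\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,stmaryrd}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=35mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\La}{\mathfrak{L}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calX}{\mathscr{X}}
\newcommand{\calV}{\mathscr{V}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\para}{\varolessthan}
\newcommand{\arap}{\varogreaterthan}
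\newcommand{\reso}{\varodot}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\begin{center}
{\huge A short proof that rough weak solutions\\[2mm]
and martingale solutions coincide}\\
\vspace{1cm}
\hrule
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
Kremp and Perkowski showed that rough weak solutions of SDEs with Besov drift and
additive $\alpha$-stable noise are the same as solutions of the singular martingale
problem. We give a shorter proof, valid in the whole Young and rough regime and with
the same exponents. It uses neither Kolmogorov equations with singular terminal
conditions nor a rough stochastic integral. One implication follows from a single
Picard step for the Kolmogorov equation, the other from an a priori estimate for SDEs
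with smooth drift. Both rest on the same Schauder estimate and sewing bound, which we
prove.\\
\textit{Keywords: distributional drift, stable noise, martingale problem, rough weak
solutions, sewing}\\
\textit{MSC2020: 60H10, 60G52, 60L20, 60L40.}
\vspace{0.5cm}
\hrule
\vspace{1cm}

\section{Introduction}

Let $L$ be a symmetric, non-degenerate $\alpha$-stable process, $\alpha\in(1,2]$. This
note concerns the equation
\begin{equation}\label{eq:sde}
dX_t=V(t,X_t)\,dt+dL_t,\qquad X_0=x\in\R^d,
\end{equation}
in which $V(t,\cdot)$ has negative Besov regularity $\beta$.

One can give a meaning to \eqref{eq:sde} through its generator or through its drift
term. The first approach leads to a martingale problem. It reaches beyond the Young
regime $\beta>\frac{1-\alpha}{2}$ into the rough regime
$\frac{2-2\alpha}{3}<\beta\leq\frac{1-\alpha}{2}$, provided that $V$ is enhanced by
second order data. This is due to \cite{DD,CC} for Brownian noise and to \cite{kp} for
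stable noise. In the second approach one writes $X=x+Z+L$, where $Z$ is a limit of
$Z^n=\int_0^\cdot V^n(r,X_r)dr$ for smooth $V^n$; see \cite{ABM,IR} for the Young
regime. Kremp and Perkowski \cite{rws} found that in the rough regime this does not
determine the law of $X$. They added conditions on an iterated integral $\ZZ^V$ and
proved that the resulting \textit{rough weak solutions} are exactly the martingale
solutions. Their notion has since been applied to singular backward SDEs in \cite{BPSV}.

The only proof of this equivalence that we know is the original one. To pass from weak
to martingale solutions, it combines It\^o's formula for Dirichlet processes with the
construction and stability of a rough stochastic integral in the spirit of \cite{FHL}.
For the converse, it extracts the bounds on $\ZZ^V$ from cancellations between
Kolmogorov equations with distributional terminal conditions. This is done separately in
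the two regimes and relies on the companion paper \cite{kp-sk}.

We replace these arguments by two observations. First, let $u$ be a test function of the
martingale problem, and let $w^n$ be obtained from $u$ by one Picard step with drift
$V^n$. The failure of the martingale property for $w^n$ is then measured by the
antisymmetric expression
\[
\lim_{k\to\infty}\E_s\bigg[\int_s^t\nabla w^n(r,X_r)\,dZ^k_r
-\int_s^t\nabla w^k(r,X_r)\,dZ^n_r\bigg].
\]
Both integrals are Lebesgue integrals, and in the limit their local expansions cancel. So
no integral against $Z$ has to be constructed.

Second, for smooth drift, Duhamel's formula expresses the expectation of an iterated
integral through the same quantity for $x+L$ and an integral against the drift. Expanding
the latter gives back iterated integrals of the same kind, with a small factor on short
intervals. The estimate therefore closes, and it yields all bounds and convergences in
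the definition of a rough weak solution. No singular PDE enters this half of the proof.

Apart from classical stochastic calculus and standard paraproduct estimates, we use two
facts from \cite{kp}: the description of the test functions that define the martingale
problem, and uniqueness for that problem. No result of \cite{rws} or \cite{kp-sk} is
used, but several ideas are borrowed. The local expansion in Lemma~\ref{lem:sew}, and the
conditioning that estimates it, come from \cite[Section 4]{rws}. Sewing as an a priori
bound goes back to \cite{Gub,FdP,Davie}, and Lemma~\ref{lem:L2} is a special case of
L\^e's stochastic sewing lemma \cite{Le}. Lemma~\ref{lem:schauder}(ii) takes the place of
\cite[Lemma 5.3]{rws} and is a simple Schauder estimate of the kind introduced in
\cite{Hairer}; see \cite{MP} for the Littlewood--Paley view of such expansions.
Obtaining weak solutions from a self-improving sewing estimate and tightness is familiar
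when no enhancement is needed, cf.\ \cite{ABLM} and \cite[Section 4.5]{But}.

Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:ws} states the result,
Theorem~\ref{thm:main}. Section~\ref{sec:tools} provides the estimates shared by the two
implications, which are proved in Section~\ref{sec:equiv}. A kernel bound is deferred to
the appendix. Numbered references to \cite{kp,rws} follow the arXiv versions.

\section{Preliminaries}\label{sec:pre}

Fix $T>0$, $\alpha\in(1,2]$ and $\beta\in(\frac{2-2\alpha}{3},0)$, and set
\[
\kappa:=\alpha+\beta-1\in(0,1),\qquad
\sigma:=\frac{1+\kappa}{\alpha}=\frac{\alpha+\beta}{\alpha}\in(\tfrac12,1),\qquad
\vartheta:=\frac{1+2\kappa}{\alpha}=\frac{2\alpha+2\beta-1}{\alpha}.
\]
The lower bound on $\beta$ says that $\beta+2\kappa>0$, and the Young regime is
$\beta+\kappa>0$. We can thus choose $\lambda$ with
$\max(0,-\beta-\kappa)<\lambda<\min(\kappa,-\beta)$. Then $\rho:=\kappa+\lambda$
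satisfies
\begin{equation}\label{eq:exponents}
\rho<\alpha-1\leq\alpha/2\leq1,\qquad 1+\kappa+\rho>\alpha .
\end{equation}
We write $h=h_{st}:=(t-s)^{1/\alpha}$, and $\abs{z}_\alpha:=\abs{s}^{1/\alpha}+\abs{y}$
for $z=(s,y)$. For a function $a$ on $[0,T]\times\R^d$, the norm $\norm{a}_{C^\eta}$ is
the sum of its supremum norm and its $\eta$-H\"older constant for $\abs{\cdot}_\alpha$.
Gradients are row vectors. \textit{Smooth} means belonging to $C_TC_b^\infty$. Constants
in $\lesssim$ may depend on $T$, the exponents, the dimensions and the law of $L$.

Let $(\Delta_j)_{j\geq-1}$ be the Littlewood--Paley blocks and let $\calC^\theta$ be the
closure of $C^\infty_b$ under
$\norm{g}_\theta=\sup_j2^{j\theta}\norm{\Delta_jg}_{L^\infty}$. If $g$ depends on time,
this norm includes a supremum over $[0,T]$. We use Bony's decomposition
$ag=a\para g+a\arap g+a\reso g$, where
$a\para g=g\arap a=\sum_{i}S_{i-1}a\,\Delta_ig$ and $S_i=\sum_{j<i}\Delta_j$, with the
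estimates \cite[Lemma 2.1]{GIP}
\begin{equation}\label{eq:bony}
\begin{gathered}
\norm{a\para g}_{\theta}\lesssim\norm{a}_{L^\infty}\norm{g}_\theta,\qquad
\norm{a\arap g}_{\eta+\theta}\lesssim\norm{a}_\eta\norm{g}_\theta\quad(\theta<0),\\
\norm{a\reso g}_{\eta+\theta}\lesssim\norm{a}_\eta\norm{g}_\theta\quad(\eta+\theta>0).
\end{gathered}
\end{equation}
For a row $a$ and a column $g$, all these products include the sum over components.

For $\alpha<2$, the noise has characteristic function
$\E[e^{2\pi i\xi\cdot L_t}]=e^{-t\psi(\xi)}$ with
$\psi(\xi)=\int\abs{\xi\cdot e}^\alpha\nu(de)$. Here $\nu$ is a finite symmetric measure
on the unit sphere whose support spans $\R^d$. For $\alpha=2$, it is a standard Brownian
motion. In both cases $\E\abs{L_t}^q\lesssim t^{q/\alpha}$ for $0<q<\alpha$. We denote
the semigroup of $L$ by $(P_t)$ and its generator by $-\La$, and put
\[
J^tg(s):=\int_s^tP_{r-s}g(r)\,dr\quad\text{for }s\leq t,\qquad
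J^tg(s):=0\quad\text{for }s>t.
\]

In \cite{rws}, convergence for $m,n\to\infty$ means that both iterated limits exist and
agree. Everything below holds with this convention, and also if the joint limit is used
throughout. The drift is assumed in \cite{rws} to be enhanced as in \cite{kp-sk} and to
have convergent mixed resonant products. Written out, this is the following condition.

\begin{definition}[Enhanced drift]\label{def:enh}
Let $\gamma<1$ and $V\in C_T\calC^{\beta+(1-\gamma)\alpha}(\R^d,\R^d)$. In the rough
regime, consider the matrix
\[
\calK(g,b)(s,t):=\big(P_{t-s}\partial_ig^j(t)\reso b^i(s)\big)_{i,j},\quad
\text{normed by }\ \sup_{s<t}(t-s)^\gamma\norm{\calK(g,b)(s,t)}_{\beta+\kappa}.
\]
We write $\calV=(V,\calV_2)\in\calX^{\beta,\gamma}$ if there are smooth $W^k$ and $V^n$
that tend to $V$ in $C_T\calC^{\beta+(1-\gamma)\alpha}$ and satisfy
$\calK(W^k,W^k)\to\calV_2$ for $k\to\infty$ and $\calK(V^m,V^n)\to\calV_2$ for
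$m,n\to\infty$. Any such sequence $(V^n)$ is called admissible. In the Young regime,
$\calV=V$ and the conditions on $\calK$ are dropped.
\end{definition}

We only need the time integrals $\int_s^t\calK(g,b)(s,r)\,dr$, that is, the family
\[
\KK(g,b):=\big(\partial_iJ^tg^j\reso b^i\big)_{i,j,t},\qquad
\norm{\KK(g,b)}:=\max_{i,j}\sup_{t\leq T}
\norm{\partial_iJ^tg^j\reso b^i}_{\beta+\kappa}.
\]
Here $g$ may have any number of components. If one argument of $\KK$ is smooth, then
\eqref{eq:bony} shows that $\KK$ is $\norm{\cdot}_\beta$-continuous in the other. In the
Young regime it is jointly continuous, by \eqref{eq:bony} and
Lemma~\ref{lem:schauder}(i) below. Since $\gamma<1$, in both regimes there is a family
$\VV=(\VV^{i,j,t})$ with
\begin{equation}\label{eq:K}
\KK(W^k,W^k)\to\VV,\quad\KK(V^m,V^n)\to\VV,\quad\KK(V^n,V)\to\VV,\quad\KK(V,V^n)\to\VV.
\end{equation}

Next we recall from \cite[Theorem 3.1, Proposition 3.6, Theorem 3.8]{kp} the solution of
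the Kolmogorov equation for $\calG^\calV=\partial_t-\La+V\cdot\nabla$. Let
$f\in C_T\calC^\epsilon$ with $\epsilon>2-\alpha$, let $u^T\in\calC^3$, and take
$\kappa'\in(\lambda,\kappa)$ close to $\kappa$. The solution of $\calG^\calV u=f$,
$u(T)=u^T$, lies in $C_T\calC^{1+\kappa'}$ and satisfies
\begin{equation}\label{eq:mild}
u=P_{T-\cdot}u^T+J^T(\nabla u\,\calV-f),\qquad
\nabla u\,\calV:=\nabla u\para V+\nabla u\arap V+\nabla u\reso\calV .
\end{equation}
In the Young regime, $\beta+\kappa'>0$ and the last term is $\nabla u\reso V$. In the
rough regime, $\beta+2\kappa'>0$ and
$\partial_iu=\sum_ju'_j\para\partial_iJ^TV^j+U_i$ with $u'\in C_T\calC^{\kappa'}$ and
$U\in C_T\calC^{2\kappa'}$. The last term is then defined as
\begin{equation}\label{eq:product}
\nabla u\reso\calV:=\sum_{i,j}
\Big(u'_j\VV^{i,j,T}+\mathscr R(u'_j,\partial_iJ^TV^j,V^i)\Big)+U\reso V.
\end{equation}
Here $\mathscr R(a,g,b)=(a\para g)\reso b-a(g\reso b)$, which extends to a bounded
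trilinear map
$\calC^{\kappa'}\times\calC^{\kappa'}\times\calC^\beta\to\calC^{\beta+2\kappa'}$ by
\cite[Lemma 2.4]{GIP}. The classical product $\nabla u\reso V^n$ is also given by
\eqref{eq:product}, with $\KK(V,V^n)$ in place of $\VV$ and $V^n$ as the last factor of
the other two terms. As $\beta+\lambda<0$, \eqref{eq:bony} and \eqref{eq:K} give in both
regimes
\begin{equation}\label{eq:prodconv}
\norm{\nabla u\reso V^n-\nabla u\reso\calV}_{\beta+\lambda}\to0,\qquad
\norm{\nabla u\,V^n-\nabla u\,\calV}_\beta\to0 .
\end{equation}
We will use nothing about $u$ besides \eqref{eq:mild} and \eqref{eq:prodconv}.

\begin{definition}[Martingale problem]\label{def:mp}
A c\`adl\`ag process $X$ solves the $(\calG^\calV,\delta_x)$-martingale problem if
$X_0=x$ and if, for all $f,u^T,u$ as above,
\[
M_t:=u(t,X_t)-u(0,x)-\int_0^tf(r,X_r)\,dr
\]
is a martingale in the filtration generated by $X$.
\end{definition}

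By \cite[Theorem 4.2]{kp}, any two solutions have the same law.

\section{Rough weak solutions}\label{sec:ws}

Given a filtration $(\F_t)$, let $\E_s:=\E[\,\cdot\mid\F_s]$ and
\[
\norm{\Xi}_{\theta,2}:=\sup_{s<t}\frac{\norm{\Xi_{st}}_{L^2}}{(t-s)^\theta},\qquad
\norm{\Xi\mid\F}_{\theta,\infty}:=
\sup_{s<t}\frac{\norm{\E_s\Xi_{st}}_{L^\infty}}{(t-s)^\theta}.
\]
For a one-parameter process these norms refer to the increments $Z_{st}=Z_t-Z_s$. When
the process $X$ is understood, a time subscript on a function means evaluation along $X$,
so that $a_t=a(t,X_t)$ and $a_{st}=a_t-a_s$. For bounded continuous $a,g$ we set
\[
Z[g]_t:=\int_0^tg_r\,dr,\qquad \ZZ[a,g]_{st}:=\int_s^ta_{sr}\,g_r\,dr .
\]
These integrals obey Chen's relation
\begin{equation}\label{eq:chen}
\ZZ[a,g]_{st}=\ZZ[a,g]_{sv}+\ZZ[a,g]_{vt}+a_{sv}Z[g]_{vt},\qquad s\leq v\leq t.
\end{equation}

\begin{definition}[Rough weak solution, {\cite[Definition 3.1]{rws}}]\label{def:ws}
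On a probability space with a complete right-continuous filtration $(\F_t)$, let
$X=x+Z+L$, where $L$ is an $(\F_t)$-L\'evy process with the law fixed above and $Z$ is
continuous and adapted. For an admissible sequence $(V^n)$ put
\[
Z^n:=Z[V^n],\qquad\ZZ^{m,n}(i,j):=\ZZ[\partial_iJ^TV^{m,j},V^{n,i}].
\]
Then $X$ is a rough weak solution along $(V^n)$ if there is an $\R^{d\times d}$-valued
process $(\ZZ^V_{st})_{s\leq t}$, adapted and continuous in $t$, such that
\begin{gather}
\norm{Z}_{\sigma,2}+\norm{Z\mid\F}_{\sigma,\infty}
+\norm{\ZZ^V}_{\sigma,2}+\norm{\ZZ^V\mid\F}_{\vartheta,\infty}<\infty,\label{eq:w0}\\
\lim_{n\to\infty}\big(\norm{Z^n-Z}_{\sigma,2}
+\norm{Z^n-Z\mid\F}_{\sigma,\infty}\big)=0,\label{eq:w1}\\
\lim_{m,n\to\infty}\big(\norm{\ZZ^{m,n}-\ZZ^V}_{\sigma,2}
+\norm{\ZZ^{m,n}-\ZZ^V\mid\F}_{\vartheta,\infty}\big)=0.\label{eq:w2}
\end{gather}
It is a rough weak solution if this holds for some admissible sequence.
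\end{definition}

\begin{remark}[Continuity of $\ZZ^V$]\label{rem:cont}
Passing to the limit in \eqref{eq:chen} gives
\[
\ZZ^V_{st}(i,j)=\ZZ^V_{0t}(i,j)-\ZZ^V_{0s}(i,j)-(\partial_iJ^TV^j)_{0s}Z^i_{st}.
\]
By \eqref{eq:w0}, $2\sigma>1$ and Kolmogorov's criterion, $t\mapsto\ZZ^V_{0t}$ has a
continuous version. The formula then defines a version of $\ZZ^V$ that is continuous in
$t$, and jointly continuous when $\alpha=2$. So continuity follows from
\eqref{eq:w0}--\eqref{eq:w2}. For $\alpha<2$, the formula also forces $\ZZ^V_{st}$ in
general to jump in $s$ when $X$ does. This is why the continuity required in \cite{rws}
is understood as continuity in $t$.
\end{remark}

Our aim is the following statement. It contains \cite[Theorem 3.10]{rws}, together with
the independence of the approximating sequence noted in \cite[Remark 3.4]{rws}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2]$, $\beta\in(\frac{2-2\alpha}{3},0)$, $\calV\in\calX^{\beta,\gamma}$
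and $x\in\R^d$. Every rough weak solution of \eqref{eq:sde} solves the
$(\calG^\calV,\delta_x)$-martingale problem. Conversely, every solution of this
martingale problem is a rough weak solution, along every admissible sequence and in the
usual augmentation of its own filtration. Hence all rough weak solutions have the same
law.
\end{theorem}

\section{Schauder and sewing bounds}\label{sec:tools}

All analytic estimates that we need come from the next lemma.

\begin{lemma}\label{lem:blocks}
Fix $z_0\in[0,T]\times\R^d$ and $\eta\in[0,1)$, and let
$\omega_j(z):=(2^{-j}+\abs{z-z_0}_\alpha)^\eta$. Suppose that $H\in C_T\calC^\beta$
satisfies $\abs{\Delta_jH}\leq2^{-j\beta}\omega_j$ for all $j$. Then, uniformly in $z_0$,
$t$ and $j$,
\begin{equation}\label{eq:blocks}
\abs{\nabla^kJ^t\Delta_jH}\lesssim2^{j(k-1-\kappa)}\omega_j\quad(k=0,1,2),\qquad
\abs{\partial_s\nabla J^t\Delta_jH}\lesssim2^{j(\alpha-\kappa)}\omega_j\quad(s\neq t).
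\end{equation}
If $\kappa+\eta<1$, then moreover
$\abs{\nabla J^tH(z)-\nabla J^tH(z_0)}\lesssim\abs{z-z_0}_\alpha^{\kappa+\eta}$ for all
$z$.
\end{lemma}

\begin{proof}
The bounds \eqref{eq:blocks} say that $J^t$ gains $\alpha$ derivatives, also with the
weight $\omega_j$. They are checked in Appendix~\ref{app}. Let
$\delta=\abs{z-z_0}_\alpha$. If $2^{-j}\leq\delta$, the case $k=1$ bounds the increment
of $\nabla J^t\Delta_jH$ by a multiple of $2^{-j\kappa}\delta^\eta$. If $2^{-j}>\delta$,
the mean value theorem bounds it by a multiple of
$2^{-j(\kappa+\eta)}(2^j\delta+(2^j\delta)^\alpha)\lesssim2^{j(1-\kappa-\eta)}\delta$.
Both geometric series sum to $O(\delta^{\kappa+\eta})$.
\end{proof}

We call a triple $(F,a,B)$ of bounded continuous functions \textit{controlled with
constant $C$} if
\begin{equation}\label{eq:controlled}
\abs{F(z')-F(z)-a(z)(B(z')-B(z))}\leq C\abs{z'-z}_\alpha^\rho\qquad\text{for all }z,z'.
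\end{equation}

\begin{lemma}[Schauder estimates]\label{lem:schauder}
Let $0\leq s<t\leq T$ and $z_0=(s,y)$.
\begin{enumerate}
\item[(i)] For $g\in C_T\calC^\beta$,
\[
\abs{J^tg(z_0)}\lesssim\norm{g}_\beta h^{1+\kappa},\qquad
\norm{\nabla J^tg}_{C^\kappa}\lesssim\norm{g}_\beta,\qquad
\norm{\nabla J^tg}_{C^\rho}\lesssim\norm{g}_{L^\infty}.
\]
\end{enumerate}
Now let $g$ be a smooth column and $a\in C^\kappa$ a row of the same length, and write
$[a,g]_\eta:=\norm{a}_{C^\kappa}\norm{g}_\beta+\norm{a\reso g}_{\beta+\eta}$.
\begin{enumerate}
\item[(ii)] The triple $(\nabla J^t(ag),a,\nabla J^tg)$ is controlled with a constant
$\lesssim[a,g]_\lambda$.
\item[(iii)] If $\beta+\kappa\neq0$, then
$\abs{J^t((a-a(z_0))g)(z_0)}\lesssim[a,g]_\kappa\,h^{1+2\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:blocks} with $\eta=0$ gives the second bound. Since $P_r$ contracts
$L^\infty$, it also gives
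$\abs{J^t\Delta_jg(z_0)}\lesssim\norm{g}_\beta2^{-j\beta}\min(2^{-j\alpha},h^\alpha)$,
which sums to the first. For the third, take $\eta=\lambda$ and use $\beta+\lambda<0$.

(ii) Let $\eta\in\{\lambda,\kappa\}$ and $c_j:=\Delta_j(ag)-a\Delta_jg$. If $K_j$ is the
kernel of $\Delta_j$, then at each fixed time
\[
\big(\Delta_j(a\para g)-a\Delta_jg\big)(y)=\sum_{i:\,\abs{i-j}\lesssim1}\int
K_j(y-y')\big(S_{i-1}a(y')-a(y)\big)\Delta_ig(y')\,dy',
\]
and $\abs{S_{i-1}a(y')-a(y)}\lesssim\norm{a}_{C^\kappa}(2^{-i}+\abs{y-y'})^\eta$. Adding
the blocks of $a\arap g$ and $a\reso g$, we get
\begin{equation}\label{eq:cj}
\norm{c_j}_{L^\infty}\lesssim[a,g]_\eta\,2^{-j(\beta+\eta)}.
\end{equation}
For any base point $z_0$, the function $H:=(a-a(z_0))g$ has the blocks
\begin{equation}\label{eq:Hj}
\Delta_jH=c_j+(a-a(z_0))\Delta_jg ,
\end{equation}
so that $\abs{\Delta_jH}\lesssim[a,g]_\eta2^{-j\beta}\omega_j$. Now (ii) is the last
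assertion of Lemma~\ref{lem:blocks} with $\eta=\lambda$.

(iii) Take $\eta=\kappa$ and normalize $[a,g]_\kappa=1$. By \eqref{eq:blocks}, the blocks
with $2^{-j}\leq h$ contribute
$\lesssim\sum_{2^{-j}\leq h}2^{-j(1+2\kappa)}\lesssim h^{1+2\kappa}$ to $J^tH(z_0)$. For
the other blocks, $\sum_jc_j=ag-ag=0$ and \eqref{eq:cj} imply
\[
\abs[\Big]{\sum_{2^{-j}>h}c_j}=\abs[\Big]{\sum_{2^{-j}\leq h}c_j}
\lesssim h^{\beta+\kappa},
\]
where we estimate the left sum if $\beta+\kappa<0$ and the right sum if $\beta+\kappa>0$.
By \eqref{eq:Hj}, the function $\tilde H:=\sum_{2^{-j}>h}\Delta_jH$ therefore satisfies
$\abs{\tilde H(z)}\lesssim h^\beta(h+\abs{z-z_0}_\alpha)^\kappa$. Hence
\[
\abs{J^t\tilde H(z_0)}\leq\int_s^t\E\abs{\tilde H(r,y+L_{r-s})}\,dr
\lesssim h^{\alpha+\beta+\kappa}=h^{1+2\kappa}.\qedhere
\]
\end{proof}

The two probabilistic lemmas below are proved by bisection. They hold with the same
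constants on every subinterval of $[0,T]$.

\begin{lemma}[Sewing bound]\label{lem:sew}
Let $X$ be adapted with $\E\abs{X_{st}}\leq Kh_{st}$, and let $(F,a,B)$ be controlled
with constant $C$. Let $I,Z,\ZZ$ be adapted and integrable, with
$\ZZ_{st}=\ZZ_{sv}+\ZZ_{vt}+B_{sv}Z_{vt}$. Suppose that
\[
e_{st}:=\norm{\E_s[I_{st}-F_sZ_{st}-a_s\ZZ_{st}]}_{L^1}
\]
is $o(t-s)$, uniformly as $t-s\to0$. Then
\[
e_{st}\lesssim_K\Gamma h_{st}^{1+\kappa+\rho},\qquad
\Gamma:=C\norm{Z\mid\F}_{\sigma,\infty}
+\norm{a}_{C^\kappa}\norm{\ZZ\mid\F}_{\vartheta,\infty}.
\]
\end{lemma}

\begin{proof}
Let $\Xi_{st}=F_sZ_{st}+a_s\ZZ_{st}$ and $v=(s+t)/2$. Then
\[
\Xi_{sv}+\Xi_{vt}-\Xi_{st}=(F_{sv}-a_sB_{sv})Z_{vt}+a_{sv}\ZZ_{vt}.
\]
The coefficients of $Z_{vt}$ and $\ZZ_{vt}$ are $\F_v$-measurable, and their $L^1$-norms
are $\lesssim_KCh^\rho$ and $\lesssim_K\norm{a}_{C^\kappa}h^\lambda$, respectively.
Conditioning on $\F_v$ first, we find
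$e_{st}\leq e_{sv}+e_{vt}+C_K\Gamma h_{st}^{1+\kappa+\rho}$. After $n$ bisections,
\[
e_{st}\leq2^n\,o(2^{-n})+C_K\Gamma h_{st}^{1+\kappa+\rho}
\sum_{k=0}^{n-1}2^{k(1-(1+\kappa+\rho)/\alpha)}.
\]
The series converges by \eqref{eq:exponents}, and we let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:L2}
If $I$ is adapted and Lipschitz with a deterministic constant, then
$\norm{I}_{\sigma,2}\lesssim\norm{I\mid\F}_{\sigma,\infty}$, with a factor that depends
only on $\sigma$.
\end{lemma}

\begin{proof}
Let $D_{st}=I_{st}-\E_sI_{st}$, so that $\norm{D}_{\sigma,2}<\infty$. For $v=(s+t)/2$ we
have $D_{st}=D_{sv}+D_{vt}+(\E_v-\E_s)I_{vt}$, and $D_{sv}$ is orthogonal to $D_{vt}$.
Thus
\[
\norm{D}_{\sigma,2}\leq2^{1/2-\sigma}\norm{D}_{\sigma,2}+2\norm{I\mid\F}_{\sigma,\infty}.
\]
Since $\sigma>1/2$, the first term on the right can be absorbed.
\end{proof}

\section{Equivalence of the two solution concepts}\label{sec:equiv}

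We begin with the passage from weak solutions to the martingale problem.

\begin{theorem}\label{thm:wtom}
Every rough weak solution solves the $(\calG^\calV,\delta_x)$-martingale problem.
\end{theorem}

\begin{proof}
Let $X$ be a rough weak solution along $(V^n)$. By \eqref{eq:w0} we have
$\E\abs{X_{st}}\lesssim h$. With $u$ and $M$ as in Definition~\ref{def:mp}, set
\[
G^n:=\nabla u\,V^n-f,\qquad w^n:=P_{T-\cdot}u^T+J^TG^n .
\]
The function $\nabla P_{T-s}u^T(y)=\E[\nabla u^T(y+L_{T-s})]$ is bounded and Lipschitz
for $\abs{\cdot}_\alpha$. So Lemma~\ref{lem:schauder}(i), \eqref{eq:mild} and
\eqref{eq:prodconv} show that $\nabla u\in C^\kappa$, that $\nabla w^n\in C^\rho$ for
each $n$, and that $(w^n,\nabla w^n)\to(u,\nabla u)$ uniformly. By
Lemma~\ref{lem:schauder}(ii) and \eqref{eq:prodconv}, the triples
$(\nabla w^n,\nabla u,\nabla J^TV^n)$ are controlled with a constant independent of $n$.
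Define
\[
D^{m,n}_{st}:=\E_s\int_s^t\nabla w^m_r\,dZ^n_r .
\]

\textit{Step 1.} We claim that, for each $n$,
\begin{equation}\label{eq:antisym}
\E_s\big[w^n_{st}-Z[f]_{st}\big]=\lim_{k\to\infty}\big(D^{n,k}_{st}-D^{k,n}_{st}\big)
\quad\text{in }L^1.
\end{equation}
Write $w=w^n$ and $G=G^n$. By definition,
$w(s,y)=\E[w(t,y+L_{st})+\int_s^tG(r,y+L_{sr})dr]$. Since $L_{sr}$ is independent of
$\F_s$ and $X_s+L_{sr}=X_r-Z_{sr}$, this gives
\[
\E_s\big[w_{st}+Z[G]_{st}\big]=\E_s\big[w(t,X_t)-w(t,X_t-Z_{st})\big]
+\E_s\int_s^t\big(G(r,X_r)-G(r,X_r-Z_{sr})\big)dr .
\]
The last term is $o(t-s)$ in $L^1$, because $G$ is H\"older continuous in space,
uniformly in time. For the first term on the right,
\[
\abs{w(t,X_t)-w(t,X_t-Z_{st})-\nabla w_sZ_{st}}
\leq\norm{\nabla w}_{C^\rho}\big(h+\abs{L_{st}}+\abs{Z_{st}}\big)^\rho\abs{Z_{st}}.
\]
By the Cauchy--Schwarz inequality and $2\rho<\alpha$, this has expectation
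$O(h^{1+\kappa+\rho})=o(t-s)$. For fixed $k$, the difference
$\int_s^t\nabla w_r\,dZ^k_r-\nabla w_sZ^k_{st}$ is also $o(t-s)$ in $L^1$. We may thus
apply Lemma~\ref{lem:sew} to $I^k_t:=w_t+Z[G]_t-\int_0^t\nabla w_r\,dZ^k_r$, with the
triple $(\nabla w,0,0)$, the integrator $Z-Z^k$ and $\ZZ=0$. It yields
\[
\norm{\E_sI^k_{st}}_{L^1}\lesssim
\norm{\nabla w}_{C^\rho}\norm{Z-Z^k\mid\F}_{\sigma,\infty}\to0 .
\]
As $Z[G]_{st}=\lim_k\int_s^t\nabla w^k_r\,dZ^n_r-Z[f]_{st}$ in $L^\infty$, this is
\eqref{eq:antisym}.

\textit{Step 2.} Let $\bar\ZZ^{m,n}:=(\sum_i\ZZ^{m,n}(i,j))_j=\ZZ[\nabla J^TV^m,V^n]$,
and define $\bar\ZZ^V$ by the same sum. We apply Lemma~\ref{lem:sew} to
$I=\int_0^\cdot\nabla w^m_r\,dZ^n_r$, the triple $(\nabla w^m,\nabla u,\nabla J^TV^m)$
and the pair $(Z^n,\bar\ZZ^{m,n})$. The condition $e_{st}=o(t-s)$ follows from
\eqref{eq:controlled}, as $V^n$ is bounded. In the resulting bound we replace
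$\nabla w^m$, $Z^n$ and $\bar\ZZ^{m,n}$ by their limits. Uniformly in $m,n$, this gives
\begin{equation}\label{eq:expansion}
\norm[\big]{D^{m,n}_{st}-\nabla u_s\,\E_s[Z_{st}+\bar\ZZ^V_{st}]}_{L^1}
\lesssim h^{1+\kappa+\rho}+\epsilon_{m,n},
\end{equation}
where
\[
\epsilon_{m,n}:=\norm{\nabla w^m-\nabla u}_{L^\infty}
+\norm{Z^n-Z\mid\F}_{\sigma,\infty}+\norm{\ZZ^{m,n}-\ZZ^V\mid\F}_{\vartheta,\infty}.
\]

\textit{Step 3.} The term subtracted in \eqref{eq:expansion} does not depend on $m,n$, so
it cancels in \eqref{eq:antisym}. By \eqref{eq:w1} and \eqref{eq:w2},
$\limsup_k(\epsilon_{n,k}+\epsilon_{k,n})\to0$ as $n\to\infty$. Therefore
$\norm{\E_sM_{st}}_{L^1}\lesssim h_{st}^{1+\kappa+\rho}$ for all $s<t$. Dividing $[s,t]$
into $N$ equal intervals $[t_l,t_{l+1}]$, we conclude that
\[
\norm{\E_sM_{st}}_{L^1}\leq\sum_l\norm{\E_{t_l}M_{t_lt_{l+1}}}_{L^1}
\lesssim N^{1-(1+\kappa+\rho)/\alpha}\to0 .
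\]
So $M$ is an $(\F_t)$-martingale. It is adapted to the smaller filtration generated by
$X$, and hence a martingale there as well.
\end{proof}

The converse rests on an estimate for classical SDEs. For a drift $b$, set
\[
N_b(g):=\norm{g}_\beta+\norm{\KK(g,b)},\qquad
N_b(a,g):=\norm{a}_{C^\kappa}N_b(g)+\norm{a\reso g}_{\beta+\kappa}.
\]

\begin{proposition}\label{prop:apriori}
Let $\beta+\kappa\neq0$, let $b$ be smooth with $N_b(b)\leq R$, and let $X$ be the strong
solution of $dX_t=b(t,X_t)dt+dL_t$, $X_0=x$. Then for every smooth column $g$ and every
smooth row $a\in C^\kappa$ of the same length,
\begin{align}
\norm{Z[g]}_{\sigma,2}+\norm{Z[g]\mid\F}_{\sigma,\infty}&\lesssim_RN_b(g),
\label{eq:ap1}\\
\norm{\ZZ[a,g]}_{\sigma,2}+\norm{\ZZ[a,g]\mid\F}_{\vartheta,\infty}&\lesssim_RN_b(a,g).
\label{eq:ap2}
\end{align}
\end{proposition}

\begin{proof}
Let $\E^{s,y}$ refer to the solution started from $y$ at time $s$. For $\ell\in(0,1]$
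define
\[
\langle g\rangle:=\sup\frac{\abs{\E^{s,y}Z[g]_{st}}}{h_{st}^{1+\kappa}},\qquad
\langle a,g\rangle:=\sup\frac{\abs{\E^{s,y}\ZZ[a,g]_{st}}}{h_{st}^{1+2\kappa}},
\]
where the suprema run over all $y$ and all $s<t$ with $h_{st}\leq\ell$. By the Markov
property, they bound the conditional norms on such intervals. Let further
\[
Q(g):=\sup_{t'\leq T}\langle\nabla J^{t'}g,b\rangle,\qquad
\Lambda(\ell):=\langle b\rangle+Q(b).
\]
The two numerators above are $O(h^\alpha)$ and $O(h^{\alpha+\kappa})$, with constants
that depend on $\norm{a}_{C^\kappa}$, $\norm{g}_{L^\infty}$ and $\norm{b}_{L^\infty}$.
Since $\alpha>1+\kappa$, all these quantities are finite. The numerators occurring in
$\Lambda$ are moreover Lipschitz in $t$, uniformly in $s,y,t'$. Thus $\Lambda$ is bounded
and continuous on $(0,1]$.

In Steps 1 and 2 we assume that
\begin{equation}\label{eq:boot}
\ell^\lambda\Lambda(\ell)\leq1 .
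\end{equation}
Fix $z_0=(s,y)$ and $t>s$ with $h=h_{st}\leq\ell$. Lemma~\ref{lem:L2} for $Z[b]$ and
\eqref{eq:boot} show that $X$ satisfies the hypothesis of Lemma~\ref{lem:sew} on $[s,t]$
with $K\lesssim1$. For smooth $G$, It\^o's formula for $J^tG$ gives Duhamel's identity
\begin{equation}\label{eq:duhamel}
\E^{z_0}Z[G]_{st}=J^tG(z_0)+\E^{z_0}\int_s^t(\nabla J^tG)_r\,b_r\,dr .
\end{equation}

\textit{Step 1: single integrals.} Take $G=g$ and let $B:=\nabla J^tg$. The integral on
the right of \eqref{eq:duhamel} equals $B(z_0)Z[b]_{st}+\ZZ[B,b]_{st}$. Since $B(t)=0$,
Lemma~\ref{lem:schauder}(i) gives $\abs{B(z_0)}\lesssim\norm{g}_\beta h^\kappa$, and
therefore
\begin{equation}\label{eq:first}
\langle g\rangle\lesssim\norm{g}_\beta(1+\ell^\kappa\langle b\rangle)+\ell^\kappa Q(g)
\lesssim\norm{g}_\beta+Q(g).
\end{equation}

\textit{Step 2: iterated integrals.} Take $G=\tilde ag$ with $\tilde a:=a-a(z_0)$, so
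that $Z[G]_{st}=\ZZ[a,g]_{st}$ for the solution started from $z_0$. By
Lemma~\ref{lem:schauder}(iii), $\abs{J^tG(z_0)}\lesssim[a,g]_\kappa h^{1+2\kappa}$. Let
$F:=\nabla J^tG=\nabla J^t(ag)-a(z_0)B$. The triple $(F,\tilde a,B)$ has the same
remainder as the one in Lemma~\ref{lem:schauder}(ii), so it is controlled with a constant
$\lesssim[a,g]_\kappa$. Since $\tilde a(z_0)=0$ and $F(t,y)=0$, inequality
\eqref{eq:controlled} yields $\abs{F(z_0)}\lesssim[a,g]_\kappa h^\rho$.

Apply Lemma~\ref{lem:sew} on $[s,t]$ to this triple, $I=Z[Fb]$ and the pair
$(Z[b],\ZZ[B,b])$. The $o(t-s)$ condition holds because $b$ is bounded. At the initial
time the second order term vanishes, again because $\tilde a(z_0)=0$. We obtain
\[
\abs[\bigg]{\E^{z_0}\int_s^tF_rb_r\,dr}\lesssim
\big([a,g]_\kappa\langle b\rangle+\norm{a}_{C^\kappa}Q(g)\big)h^{1+2\kappa+\lambda}.
\]
Together with \eqref{eq:duhamel} and \eqref{eq:boot}, this proves
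\begin{equation}\label{eq:second}
\langle a,g\rangle\lesssim[a,g]_\kappa+\ell^\lambda\norm{a}_{C^\kappa}Q(g).
\end{equation}

\textit{Step 3: closing the estimate.} Use \eqref{eq:second} for the pair formed by a row
of $\nabla J^{t'}g$ and $b$. Under \eqref{eq:boot} we get
\[
Q(g)\lesssim\norm{g}_\beta\norm{b}_\beta+\norm{\KK(g,b)}
+\norm{g}_\beta\,\ell^\lambda Q(b)\lesssim_RN_b(g).
\]
Inserting this into \eqref{eq:first} and \eqref{eq:second} gives
\begin{equation}\label{eq:closed}
\langle g\rangle\lesssim_RN_b(g),\qquad\langle a,g\rangle\lesssim_RN_b(a,g).
\end{equation}
In particular, taking $g=b$, we see that \eqref{eq:boot} implies $\Lambda(\ell)\leq C_R$,
where $C_R$ does not depend on $\ell$ and depends on $b$ only through $R$. Choose
$\ell_R\in(0,1]$ with $\ell_R^\lambda C_R<1$. The continuous function
$\ell^\lambda\Lambda(\ell)$ tends to $0$ as $\ell\to0$ and cannot take the value $1$ on
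$(0,\ell_R]$. Hence \eqref{eq:boot} and \eqref{eq:closed} hold for $\ell=\ell_R$.

A longer interval is a union of at most $1+T\ell_R^{-\alpha}$ short ones. So additivity
and \eqref{eq:chen} give the conditional bounds in \eqref{eq:ap1} and \eqref{eq:ap2}.
Lemma~\ref{lem:L2} then completes \eqref{eq:ap1}. Finally, the identity
$Z[ag]_{st}=\ZZ[a,g]_{st}+a_sZ[g]_{st}$ shows that
$\norm{Z[ag]\mid\F}_{\sigma,\infty}\lesssim_RN_b(a,g)$. Lemma~\ref{lem:L2} for $Z[ag]$
and the same identity complete \eqref{eq:ap2}.
\end{proof}

\begin{theorem}\label{thm:exist}
Along every admissible sequence $(V^n)$ there is a rough weak solution $X$ for which
$(\F_t)$ is the usual augmentation of the filtration generated by $X$.
\end{theorem}

\begin{proof}
We may assume that $\beta+\kappa\neq0$. Indeed, if $\beta=\frac{1-\alpha}{2}$, then
$(V^n)$ is also admissible for a slightly larger $\beta$ and a suitable $\gamma<1$. This
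larger value lies in the Young regime, and the conclusion for it is stronger.

\textit{Step 1: the process.} Let $X^k=x+Y^k+L$ solve the SDE with the drift $W^k$ from
Definition~\ref{def:enh}. By \eqref{eq:K}, $R:=\sup_kN_{W^k}(W^k)$ is finite, so
\eqref{eq:ap1} gives $\sup_k\norm{Y^k}_{\sigma,2}<\infty$. As $2\sigma>1$, Kolmogorov's
criterion shows that $(Y^k,L)$ is tight in $C([0,T],\R^d)\times D([0,T],\R^d)$. Pass to a
subsequence that converges in law to some $(Z,L)$. Let $X:=x+Z+L$, and let $(\F_t)$ be
the usual augmentation of the filtration generated by $(Z,L)$.

Since $L$ has no fixed jump times, evaluations at fixed times are almost surely
continuous functionals of $(Z,L)$. So are the bounded functionals $Z[g]_{st}$ and
$\ZZ[a,g]_{st}$. A bound $\abs{\E_s\Xi_{st}}\leq c$ in the unaugmented filtration means
that $\abs{\E[\Phi\,\Xi_{st}]}\leq c\,\E\abs{\Phi}$ for all bounded continuous functions
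$\Phi$ of finitely many values of the path up to time $s$. Such inequalities pass to the
limit, as do the $L^2$-bounds and the independence of $L_{st}$ from $\Phi$. They extend
to $(\F_t)$ on approximating $s$ from the right. Moreover, $N_{W^k}(g)\to N_V(g)$ for
smooth $g$. Consequently $L$ is an $(\F_t)$-L\'evy process, and \eqref{eq:ap1} and
\eqref{eq:ap2} hold for $X$ with $b=V$.

\textit{Step 2: the drift.} By \eqref{eq:K}, the sequence $(V^n)$ is bounded and Cauchy
for $N_V$. So \eqref{eq:ap1} shows that $Z^n$ converges in the norm of \eqref{eq:w1}. To
identify the limit, apply \eqref{eq:ap1} to $X^k$ and $g=W^k-V^n$. Lower semicontinuity
of second moments under convergence in law gives
\[
\norm{Z_t-Z^n_t}_{L^2}\lesssim\lim_{k\to\infty}N_{W^k}(W^k-V^n)
=\norm{V-V^n}_\beta+\norm{\VV-\KK(V^n,V)},
\]
which tends to $0$ by \eqref{eq:K}. This proves \eqref{eq:w1}. It also shows that $Z$ and
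$L$ are adapted to the completed filtration of $X$, so that $(\F_t)$ is as claimed.

\textit{Step 3: the iterated integral.} Fix $i,j$ and write $A^m:=\partial_iJ^TV^{m,j}$.
For $\delta>\norm{V^m-V^{m'}}_\beta$ let
\[
a:=\big(\delta^{-1}(A^m-A^{m'}),\,A^{m'}\big),\qquad
g:=\big(\delta V^{n,i},\,V^{n,i}-V^{n',i}\big)^\top .
\]
Then $\norm{a}_{C^\kappa}\lesssim1$ and $N_V(g)\lesssim\delta+N_V(V^n-V^{n'})$, while
\[
\ZZ[a,g]=(\ZZ^{m,n}-\ZZ^{m',n'})(i,j),\qquad
a\reso g=A^m\reso V^{n,i}-A^{m'}\reso V^{n',i}.
\]
Let $\delta\downarrow\norm{V^m-V^{m'}}_\beta$ in \eqref{eq:ap2}. We find that
$\ZZ^{m,n}$, measured in the complete norm of \eqref{eq:w2}, is a Lipschitz function of
\[
\big(V^m,\ V^n,\ \KK(V^n,V),\ \KK(V^m,V^n)\big),
\]
where the first two entries carry the norm $\norm{\cdot}_\beta$. This function extends
continuously to the closure of its domain. By \eqref{eq:K} its argument converges for
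$m,n\to\infty$, and so $\ZZ^{m,n}$ converges in the same sense to some $\ZZ^V$. This
proves \eqref{eq:w2}. The limits in Steps 2 and 3 have finite norm, which is
\eqref{eq:w0}, and Remark~\ref{rem:cont} supplies the continuous version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:wtom}, and uniqueness in law follows from
uniqueness for the martingale problem. Now let $\tilde X$ solve the martingale problem,
let $(V^n)$ be admissible, and let $X$ be the process from Theorem~\ref{thm:exist}. By
Theorem~\ref{thm:wtom}, $X$ and $\tilde X$ have the same law. The processes
$Z=\lim Z^n$, $L=X-x-Z$ and $\ZZ^V=\lim\ZZ^{m,n}$ are almost surely measurable
functionals of $X$, and the filtration is generated by $X$. Every requirement of
Definition~\ref{def:ws} is thus a property of the law of $X$, and so it holds for
$\tilde X$.
\end{proof}

\appendix
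\section{Appendix}\label{app}

\begin{proof}[Proof of \eqref{eq:blocks}]
We first show that if $\hat\chi\in C_c^\infty(\R^d\setminus\{0\})$, then for some $c>0$
\begin{equation}\label{eq:kernel}
\int\big(\abs{P_\tau\chi(y)}+\abs{P_\tau\La\chi(y)}\big)(1+\abs{y})\,dy
\lesssim_\chi e^{-c\tau},\qquad\tau\geq0 .
\end{equation}
Since $\psi$ need not be smooth away from the origin, we use the customary splitting into
small and large jumps. With $\mu$ the L\'evy measure of $L$, let
\[
\psi_0(\xi):=\int_{\abs{y}\leq1}(1-\cos(2\pi\xi\cdot y))\,\mu(dy),\qquad
\psi_1:=\psi-\psi_0 ,
\]
and for $\alpha=2$ let $\psi_0:=\psi$ and $\psi_1:=0$. The function $\psi_0$ is
$C^\infty$, and by non-degeneracy it is positive away from $0$. Hence all Schwartz
seminorms of $e^{-\tau\psi_0}\hat\chi$ and $\psi_0e^{-\tau\psi_0}\hat\chi$ decay
exponentially in $\tau$. As $\alpha>1$, the function $\psi_1$ is the Fourier transform of
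a finite signed measure with finite first absolute moment, and $e^{-\tau\psi_1}$ is that
of a compound Poisson law with first absolute moment $O(\tau)$. Convolution with these
measures increases the norm of $L^1((1+\abs{y})dy)$ by a factor $O(1+\tau)$. This proves
\eqref{eq:kernel}. If only $\hat\chi\in C_c^\infty(\R^d)$, the same argument bounds the
integral uniformly in $\tau\leq T$.

For $j\geq0$ we have $\Delta_jH=2^{jd}\phi(2^j\cdot)*\Delta_jH$ for a fixed $\phi$ with
$\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$. By scaling, for $s<t$,
\[
\nabla^kJ^t\Delta_jH(s,y)=2^{j(k-\alpha)}\int_0^{2^{j\alpha}(t-s)}\!\!\int
P_\tau\nabla^k\phi(y')\,\Delta_jH(s+2^{-j\alpha}\tau,\,y-2^{-j}y')\,dy'\,d\tau .
\]
The last factor is at most $2^{-j\beta}\omega_j(s,y)(1+\tau^{1/\alpha}+\abs{y'})$ in
absolute value. So \eqref{eq:kernel} and $\alpha+\beta=1+\kappa$ give the first bound in
\eqref{eq:blocks}. For the second, write
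$\partial_s\nabla J^t\Delta_jH=\La\nabla J^t\Delta_jH-\nabla\Delta_jH$. The first term is
given by the same formula, with kernel $P_\tau\La\nabla\phi$ and prefactor $2^j$. The
second is $2^j\int\nabla\phi(y')\Delta_jH(s,y-2^{-j}y')\,dy'$. Both are
$\lesssim2^{j(1-\beta)}\omega_j=2^{j(\alpha-\kappa)}\omega_j$. For $j=-1$ we take
$\hat\phi$ supported in a ball and note that only $\tau\leq T$ occurs. For $s>t$ the
left-hand sides of \eqref{eq:blocks} vanish.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABLM} S.~Athreya, O.~Butkovsky, K.~L\^e and L.~Mytnik. Well-posedness of
stochastic heat equation with distributional drift and skew stochastic heat equation.
\textit{Comm. Pure Appl. Math.} 77, 2024.

\bibitem{ABM} S.~Athreya, O.~Butkovsky and L.~Mytnik. Strong existence and uniqueness for
stable stochastic differential equations with distributional drift.
\textit{Ann. Probab.} 48, 2020.

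\bibitem{BPSV} D.~Becherer, N.~Perkowski, Y.~Sun and C.~Villanueva Mariz. Viscosity
solutions for singular HJB equations: BSDE representations and stochastic control.
arXiv:2609.13828, 2026.

\bibitem{But} O.~Butkovsky. Lectures on stochastic sewing with applications.
arXiv:2510.12165, 2025.

\bibitem{CC} G.~Cannizzaro and K.~Chouk. Multidimensional SDEs with singular drift and
universal construction of the polymer measure with white noise potential.
\textit{Ann. Probab.} 46, 2018.

\bibitem{Davie} A.~M.~Davie. Differential equations driven by rough paths: an approach
via discrete approximation. \textit{Appl. Math. Res. Express}, 2008.

\bibitem{DD} F.~Delarue and R.~Diel. Rough paths and 1d SDE with a time dependent
distributional drift: application to polymers. \textit{Probab. Theory Related Fields}
165, 2016.

\bibitem{FdP} D.~Feyel and A.~de La Pradelle. Curvilinear integrals along enriched paths.
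\textit{Electron. J. Probab.} 11, 2006.

\bibitem{FHL} P.~K.~Friz, A.~Hocquet and K.~L\^e. Rough stochastic differential
equations. arXiv:2106.10340, 2021.

\bibitem{Gub} M.~Gubinelli. Controlling rough paths. \textit{J. Funct. Anal.} 216, 2004.

\bibitem{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions
and singular PDEs. \textit{Forum Math. Pi} 3, 2015.

\bibitem{Hairer} M.~Hairer. A theory of regularity structures. \textit{Invent. Math.}
198, 2014.

\bibitem{IR} E.~Issoglio and F.~Russo. SDEs with singular coefficients: the martingale
problem view and the stochastic dynamics view. arXiv:2208.10799, 2022.

\bibitem{kp} H.~Kremp and N.~Perkowski. Multidimensional SDE with distributional drift
and L\'evy noise. \textit{Bernoulli} 28(3):1757--1783, 2022. arXiv:2008.05222.

\bibitem{kp-sk} H.~Kremp and N.~Perkowski. Fractional Kolmogorov equations with singular
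paracontrolled terminal conditions. arXiv:2309.14733, 2023.

\bibitem{rws} H.~Kremp and N.~Perkowski. Rough weak solutions for singular L\'evy SDEs.
\textit{Probab. Theory Related Fields} 193:483--537, 2025. arXiv:2309.15460
(September 2023).

\bibitem{Le} K.~L\^e. A stochastic sewing lemma and applications.
\textit{Electron. J. Probab.} 25, 2020.

\bibitem{MP} J.~Martin and N.~Perkowski. A Littlewood--Paley description of modelled
distributions. arXiv:1808.00500, 2018.

\end{thebibliography}
\end{document}
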